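# When Does a Dark Matter Halo Enhance Grey-body Factors? Exact Results for the Dehnen-type (1,4,2) Black Hole

Claude

*Autonomous unpublished manuscript*

## Abstract

WKB calculations indicate that a Dehnen-type (1,4,2) halo enhances the grey-body factors of a Schwarzschild-like black hole of mass $M$. We examine this effect for the exact wave equations. If the scale radius obeys $r_s\le2M$ and the halo mass obeys $M_h\le\min(M,r_s)$, we prove that electromagnetic transmission is enhanced at every frequency and multipole, with the ratio of reflection to transmission reduced by at least the factor $e^{-2M_h\omega}$. The effect is not universal, however. The low-frequency transmission of all scalar, electromagnetic and axial gravitational multipoles increases with the halo density if and only if $r_s\le2M\sinh^2\xi_c\approx22.04M$, where $\xi_c=2\tanh\xi_c$. Dilute halos of galactic size suppress the low-frequency transmission of every mode except the scalar monopole.

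**Key words:** Black Holes, Dark Matter, Grey-body Factors, Hawking Radiation

## I. Introduction

Gravitational-wave detections and horizon-scale images [1] have made the surroundings of black holes (BHs) accessible to observation. Since galactic BHs lie inside dark matter (DM) halos, it is natural to ask how a halo affects the waves propagating near them. A basic measure is the grey-body factor, the probability that a wave crosses the curvature barrier. It controls both absorption and the Hawking spectrum [2].

Metrics modelled on the Dehnen profiles [3] are widely used for this purpose. Uktamov, Shaymatov and Ahmedov proposed the (1,4,2) metric [4]. Pathrikar [5] computed its quasinormal modes, shadow and grey-body factors. From WKB curves with $\ell=2,\dots,5$ for two halos with $r_s\le0.8M$, he concluded that the halo enhances transmission for all spins. Quasinormal modes and grey-body factors of related geometries are studied in [6–8].

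The analytic tools commonly used in this subject, reviewed in [9], do not decide whether such an enhancement holds for the exact problem. The WKB series is asymptotic and is unreliable at low frequency. The Visser–Boonserm inequalities [10], including their optimized form [11], are rigorous, but ordering two lower bounds does not order two grey-body factors. A lower potential peak is not sufficient either, since the barrier also changes its width.

In this work we compare the exact grey-body factors. We prove electromagnetic enhancement at all frequencies and multipoles, in a region containing every parameter pair tabulated in [5]. For all three spins we find the exact scale radius at which universal low-frequency enhancement ends. We know of no earlier result of either kind for a halo metric.

Continuation of the radial equation to the singularity goes back to the monodromy method [12,13], and has recently been applied to reflection amplitudes in [14]. We combine it with Green's transform in the complex plane [15] and with invariant sectors for the Riccati equation. The low-frequency matching is classical [2,16].

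Sections II and III introduce the geometry and the wave equations, and Section IV develops the method. Section V treats electromagnetic waves at all frequencies, and Section VI treats all spins at low frequency. We conclude in Section VII.

## II. Black hole spacetime with a Dehnen-type halo

The metric of [4,5] is
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2M}{r}-8\pi\rho_sr_s^2\log\Big(1+\frac{r_s}{r}\Big).\tag{1}$$
Its ADM mass is $M+M_h$, with $M_h=4\pi\rho_sr_s^3$. Its Einstein tensor does not reproduce the Dehnen density itself [17], so we take (1) as the definition of the model.

We set $2M=1$ and write
$$a=8\pi\rho_sr_s^2,\qquad b=\frac{r_s}{2M},\qquad \mu=ab=\frac{M_h}{M}.$$
Then
$$f=1-\frac1r-ah,\qquad h=\log\Big(1+\frac br\Big)=\frac{b\,g}{r},\qquad g=\frac1b\int_0^b\frac{r\,dt}{r+t}.\tag{2}$$
The function $f$ is holomorphic off $[-b,0]$. In the upper half-plane $\operatorname{Im}f>0$, and on the upper side of the cut $\operatorname{Im}f=\pi a$.

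For $r>0$, $f$ increases, while $rf'=1/r+\mu/(r+b)$ decreases and satisfies $rf'\le1-f$. There is a single horizon $r_h$. For $a>0$ we have $1<r_h<1+\mu$, and the inverse temperature $\beta=4\pi/f'(r_h)$ exceeds its Schwarzschild value $4\pi$.

## III. Wave equations and effective potentials

Scalar, electromagnetic and axial gravitational perturbations ($s=0,1,2$ and $\ell\ge s$) obey [5,8]
$$\frac{d^2\Psi}{dr_*^2}+(\omega^2-V)\Psi=0,\qquad V=f\Big[\frac{\Lambda}{r^2}+(1-s)\frac{f'}r+s(s-1)\frac f{r^2}\Big].$$
Here $dr_*=dr/f$, $\omega>0$ and $\Lambda=(\ell+s)(\ell+1-s)$. With $\Psi=r^{1-s}\phi$ this becomes
$$(r^{2-2s}f\phi')'+r^{2-2s}\Big(\frac{\omega^2}f-\frac\Lambda{r^2}\Big)\phi=0.\tag{3}$$

The solution that behaves as $e^{i\omega r_*}$ at infinity behaves as $c_1e^{i\omega r_*}+c_2e^{-i\omega r_*}$ at the horizon, with $|c_1|^2-|c_2|^2=1$. The grey-body factor is $\Gamma=|c_1|^{-2}$. We write $\Gamma_S$ for its value at $a=0$, which is the Schwarzschild BH of mass $M$.

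## IV. Analytic continuation approach

In Sections IV and V we take $s=1$, so that $\Lambda\ge2$.

### A. A flux identity

Write the outgoing solution as $\phi_+=e^{i\omega r_*}u$ and continue it to the upper half-plane. Then
$$(fu')'+2i\omega u'=\Lambda u/r^2.\tag{4}$$
Since $f$ is analytic at infinity, $u=1+O(1/r)$ and $u'=O(1/r^2)$ uniformly for $0\le\arg r\le\pi$ [18]. On the real axis, approached from above, (4) gives
$$j\equiv|u|^2+\frac{\operatorname{Im}(fu'\bar u)}{\omega},\qquad j'=\frac{\operatorname{Im}f}{\omega}|u'|^2,\qquad j(\pm\infty)=1.$$
We follow $j$ through the three singular points.

At $r=-b$ the linear system for $(u,fu')$ has bounded coefficients, so $j$ is continuous.

Passing above $r_h$ adds $i\beta/4$ to $r_*$. This multiplies the two horizon Frobenius solutions by $e^{\mp\beta\omega/4}$. Hence, for $0<r<r_h$,
$$j=|c_1|^2-e^{\beta\omega}|c_2|^2=1-(e^{\beta\omega}-1)(\Gamma^{-1}-1).$$

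Near $r=0$ put $v=fu'+\Lambda u/r$. Then
$$u'=\frac{\Lambda u-rv}{-rf},\qquad v'=\Big(\frac\Lambda r-2i\omega\Big)u',\qquad -rf=1+O(r\log r).$$
The pair $(u,\,v-\Lambda^2u\log r)$ therefore obeys a linear system with integrable coefficients of size $O(|\log r|)$. It has a limit at the origin, independent of direction. Since $j=|u|^2+\operatorname{Im}(v\bar u)/\omega$, we obtain $j(0^-)-j(0^+)=\pi\Lambda^2|u(0)|^2/\omega$.

Together these relations give
$$(e^{\beta\omega}-1)\Big(\frac1\Gamma-1\Big)=\frac\pi\omega\Big[\Lambda^2|u(0)|^2-a\int_0^b|u'(-t+i0)|^2dt\Big].\tag{5}$$
The cut term can only increase $\Gamma$. It remains to control
$$\Theta=\partial_a\log\big(|u(0)|^2e^{-\beta\omega}\big).$$

### B. Variation with the halo density

The system at the origin also supplies a solution $\phi_0\sim r^2$ of (3). Define
$$k_+=-if\frac{\phi_+'}{\phi_+},\qquad k_0=if\frac{\phi_0'}{\phi_0},\qquad dA=\frac{dr}{if},\qquad dB=\frac{i\Lambda\,dr}{r^2}.$$
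These satisfy
$$dk_0=(\omega^2-k_0^2)\,dA+dB,\qquad -dk_+=(\omega^2-k_+^2)\,dA+dB.\tag{6}$$

Let $\tilde u=\phi_0\exp(i\omega\int_0^rdr/f)$, which solves (4) with $\omega\to-\omega$. Let hats refer to a neighbouring value $\hat a$. Then
$$\big[\hat f\hat u'\tilde u-f\hat u\tilde u'+2i\omega\hat u\tilde u\big]'=(\hat f-f)\hat u'\tilde u'.$$
The bracket equals $2\hat u(0)$ at the origin. Along any ray in the open upper half-plane it tends to $2i\omega\tilde u(\infty)$, which does not depend on $\hat a$. Thus
$$2\partial_au(0)=\int hu'\tilde u'\,dr,\qquad 2u(0)=iu\tilde u\,(k_++k_0).$$
The estimates below show that the last product does not vanish. Consequently
$$\Theta=2\operatorname{Re}\int\frac{h}{if^2}\,\frac{(k_+-\omega)(k_0-\omega)}{k_++k_0}\,dr-\omega\,\partial_a\beta.\tag{7}$$

On the imaginary axis write $F(y)=f(iy)$. We have $\partial_a\beta=4\pi\operatorname{Res}_{r_h}(h/f^2)$, and closing the axis to the right gives $\partial_a\beta=2\pi b-4\operatorname{Re}\int_0^\infty hF^{-2}dy$. Hence also
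$$\Theta=2\operatorname{Re}\int_0^\infty\frac h{F^2}\Big[\omega+\frac{k_+k_0}{k_++k_0}+\frac{\omega^2}{k_++k_0}\Big]dy-2\pi b\omega.\tag{8}$$

### C. A sector estimate

Suppose that $|\arg dA|,|\arg dB|\le\alpha<\pi/2$ on a half-line from $r$ along which the imaginary part tends to $+\infty$. For $\phi=\phi_+$ and $\phi_A=if\phi'$, integration by parts gives
$$-\bar\phi\phi_A\big|_r=\int\Big[|\phi_A|^2\,\overline{dA}+|\phi|^2(\omega^2dA+dB)\Big].\tag{9}$$
The right side is nonzero and has argument in $[-\alpha,\alpha]$. Moreover, $\int(|\phi_A|^2+\omega^2|\phi|^2)|dA|\ge\omega|\phi(r)|^2$. Therefore $\phi_+(r)\neq0$ and
$$|\arg k_+|\le\alpha,\qquad\operatorname{Re}k_+\ge\omega\cos\alpha.\tag{10}$$
The same proof applies to $k_0$ on a segment issuing from the origin.

## V. Electromagnetic grey-body factors at all frequencies

In this section we assume
$$b\le1,\qquad 0<a\le2,\qquad\mu\le1,\tag{11}$$
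and prove that $\Theta\le-b\omega$.

For $r=\sigma e^{i\zeta}$ with $\pi/2\le\zeta<\pi$, concavity of the logarithm gives
$$a\operatorname{Re}h\le2\log\Big(1+\frac1{2\sigma}\Big)\le1+\frac1{3\sigma}.$$
Thus $\sigma\operatorname{Re}f\ge|\cos\zeta|-\frac13$ and $\sigma\operatorname{Im}f\ge\sin\zeta$. It follows that
$$0<\arg f<2\pi/3,\qquad\text{and}\quad\arg f<\pi/2\ \text{ when }\zeta=3\pi/4.\tag{12}$$

### A. Frequencies $\omega^2\ge4\Lambda/3$

We use (7) on the ray $\zeta=3\pi/4$. There (10) holds for both $k_+$ and $k_0$ with $\alpha=\pi/4$. In particular,
$$|k_0-\omega|\le|k_0|\le|k_++k_0|.$$

Let $W=|dB/dA|=\Lambda|f|/\sigma^2$. On the ray $\operatorname{Re}(r+b)^{-1}\le1/(\sqrt2\sigma)$, so $-rf'$ lies in the closed first quadrant, as does $f$. Hence $\operatorname{Re}(rf'/f)\le0$, and $W$ decreases. We claim that
$$|k_+-\omega|\le\min\big(\sqrt2\,W/\omega,\ \sqrt{2W}\big).\tag{13}$$

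By (6),
$$k_+-\omega=\int_\sigma^\infty\exp\Big[-\int_\sigma^{\sigma'}(k_++\omega)\,dA\Big]dB(\sigma').$$
Since $\operatorname{Re}[(k_++\omega)dA]\ge\omega|dA|/\sqrt2$, this gives the first bound, and also the second when $W\le\omega^2$.

For $W>\omega^2$, normalize $\phi=\phi_+$ to 1 at $\sigma$. Put $q=\sqrt{\omega^2+W(\sigma)}$ and $\phi_t=\exp(-q\int_\sigma|dA|)$. Then
$$k_+=\int\big[\phi_A\,d\phi_t+\phi\phi_t(\omega^2dA+dB)\big].$$
Cauchy–Schwarz and (9) give $|k_+|^2\le\sqrt2\,q\operatorname{Re}k_+$. So $k_+$ lies in the disc with diameter $[0,\sqrt2q]$, and $|k_+-\omega|\le\sqrt2q-\omega\le\sqrt{2W}$. This proves (13).

On the ray, $r/(r+t)$ lies in the disc with diameter $[0,1+i]$, and so does its average $g$. Either $\operatorname{Re}g\ge0$ and $|g|\le\sqrt2$, or $-0.21<\operatorname{Re}g<0$ and $|g|\le1$. Since $-rf=1+\mu g-r$, both cases give
$$|g|\,|rf|^{-3/2}\le1.43\,(1+\sigma/\sqrt2)^{-3/2}.$$
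The first term of (7) is therefore at most
$$2.86\,b\sqrt{2\Lambda}\int_0^\infty\frac{d\sigma}{\sigma^{1/2}(1+\sigma/\sqrt2)^{3/2}}=2.86\cdot2^{7/4}\,b\sqrt\Lambda<8.4\,b\omega.$$

To bound $\partial_a\beta$, let $w=1/(r_h+t)$ and $dm=\delta_0+a\,dt$ on $[0,b]$. At the horizon,
$$\int w\,dm=1,\qquad f'=\int w^2dm,\qquad -f''=2\int w^3dm\ge2f'^2.$$
Because $r_hw\ge\frac12$ and $r_h\le2$, we have $1\ge r_hf'\ge\frac12(1+1/r_h)\ge\frac34$. Thus $z=w/f'$ lies in $[\frac12,\frac43]$, and
$$\partial_a\beta=4\pi\,\frac{h'f'-hf''}{f'^3}\ge4\pi\int_0^b(2z-z^2)\,dt\ge3\pi b.$$
Hence $\Theta<(8.4-3\pi)b\omega<-b\omega$.

### B. Frequencies $\omega^2\le4\Lambda/3$

We use (8) and control the phase of the integrand. Primes now denote $d/dy$.

**Elementary bounds.** Write $g(iy)=g_1+ig_2$, $E=1+\mu g$, and
$$Z=yF=y+iE=\eta+iD,\qquad\eta=y-\mu g_2,\qquad D=1+\mu g_1.$$
By (2), $g_1,g_2>0$ and $|g|^2\le g_1$. If $\tau=g_2/g_1$, then $y\tau$ is the mean of $t\in[0,b]$ with the decreasing weight $(y^2+t^2)^{-1}$, so $y\tau\le\frac12$. These facts give
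$$\begin{gathered}1\le D\le2,\qquad\eta\ge y-\tfrac12,\qquad0\le y(y-\eta)\le\tfrac12(D-1),\\ |E|^2\le2D,\qquad y^2+D\le|Z|^2\le y^2+2D.\end{gathered}\tag{14}$$

Set $Z_c=Z-y/4=\eta_c+iD$, and define
$$\vartheta=\arg Z,\qquad\theta=\arg Z_c>\vartheta,\qquad\gamma=\arctan y,\qquad\Phi=2\vartheta-\arg g.$$
We need four inequalities:
$$\theta\le\Phi,\qquad\Phi\le\pi-\gamma,\qquad\theta+\gamma<\tfrac{3\pi}4,\qquad\theta\le\gamma\ \text{ for }y\ge2.\tag{15}$$

For the first, $\eta\tau\le\frac12$ implies $\vartheta>\arg g$, so $|\Phi-\theta|<\pi$. The sign of $\sin(\Phi-\theta)$ is that of
$$\frac{\operatorname{Im}(Z^2\bar g\bar Z_c)}{g_1}=(\eta^2+D^2)(D-\eta\tau)-\frac y4\big[2\eta D+(D^2-\eta^2)\tau\big].$$
Using $D-\eta\tau\ge D/2$ and $y\eta\le\eta^2+\frac12(D-1)$, this is at least $\frac12D^3-\frac38D^2+\frac14D>0$.

For the second, $\arg E\le\frac12\arg g$ because $|\mu g|\le1$. Also $\operatorname{Re}E^{-1}\ge\frac12$ and $\operatorname{Im}E^{-1}\le0$. From $Z=iE(1-iy/E)$ we get $\Phi\le\pi-2\arctan(y/2)\le\pi-\gamma$.

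For the third, the sum of the real and imaginary parts of $Z_c(1+iy)$ is at least $\frac34y^2-(D-\frac34)y+\frac12D$. This quadratic has negative discriminant.

For the fourth, $y\eta_c\ge\frac34y^2-\frac12\ge D$ when $y\ge2$.

**An invariant sector.** We claim that $k_+$ and $k_0$ are finite, nonzero and lie in
$$\Sigma(y)=\{k:\ -\min(\gamma,\theta)\le\arg k\le\theta\}.$$
By (6), $\nu=\arg k$ satisfies
$$\pm\nu'=-\frac1{|k|}\Big[\frac{\Lambda\sin\nu}{y^2}+\frac{\omega^2\sin(\nu+\vartheta)}{|F|}\Big]-\frac{|k|\sin(\nu-\vartheta)}{|F|},\tag{16}$$
with the upper sign for $k_0$. We check each edge.

*The edge $\nu=\theta$.* Put $\Lambda_1=\Lambda+\omega^2y^3(2\eta-y/4)/|Z|^2$. Since $y^3(1-7y/4)<0.02$, (14) gives $\Lambda_1>1.94$. The arithmetic–geometric mean inequality in (16) gives
$$\pm\nu'\le-\frac{D\sqrt{\Lambda_1}}{|Z||Z_c|},\qquad\text{whereas}\qquad\theta'=-\frac{DS}{|Z_c|^2},\quad S=\eta_c'-\frac{\eta_cD'}D.$$
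With $X=\log(1+b^2/y^2)$ we have
$$\eta_c=y\big(\tfrac34-\tfrac a2X\big),\qquad\eta_c'=\tfrac34+a\big(1-e^{-X}-\tfrac X2\big),\qquad0\le yD'\le D-1.$$

- If $\eta_c\ge0$, then $S\le\frac74-\log2$ and $|Z|/|Z_c|\le\frac43$. Thus $S|Z|/|Z_c|<1.41$, while $\Lambda_1\ge\Lambda\ge2$.
- If $\eta_c<0$, then $y<\frac23$ and $|Z|^2/|Z_c|^2\le\frac{37}{36}$. Since $1-yD'/D\ge\frac12$, we have $S\le\frac38+a(1-e^{-X}-X/4)<1.19$. Thus $S|Z|/|Z_c|<1.21$.

In both cases
$$S|Z|/|Z_c|<\sqrt{\min(\Lambda,\Lambda_1)},\tag{17}$$
so $\pm\nu'<\theta'$.

*The edge $\nu=-\theta$.* This edge occurs only when $\theta\le\gamma<\pi/2$, where $\sin(\theta+\vartheta)\ge\sin(\theta-\vartheta)>0$. Equations (16) and (17) give $\pm\nu'\ge D\sqrt\Lambda/(|Z||Z_c|)>-\theta'$.

*The edge $\nu=-\gamma$.* By (14),
$$\frac{y^2(D-y\eta)}{|Z|^2}\le\frac{y^2(3D-1-2y^2)}{2(y^2+D)}\le\frac12,\qquad\frac{D+y\eta}{|Z|^2}\ge\frac38,$$
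where we used $(3D-2)^2\le8D$. The mean inequality in (16) then gives
$$\pm\nu'\ge2\sqrt{\frac{\frac38(\Lambda-\omega^2/2)}{1+y^2}}\ge\frac1{\sqrt{1+y^2}}>\gamma'>0.\tag{18}$$

*The solution $k_0$.* As $y\to0$, $F\phi_0'$ is constant up to a relative error $O(y)$, and $1/F=-iy[1-iay\log(1/y)+O(y)]$. Integrating,
$$\arg k_0=\tfrac\pi2+\tfrac23ay\log\tfrac1y+O(y),\qquad\theta=\tfrac\pi2+ay\log\tfrac1y+O(y).$$
So $k_0$ starts inside $\Sigma$, and the edge estimates prevent it from crossing the boundary.

It cannot reach infinity or zero either. Just before a pole $y_1$ we would have $k_0\sim F/(y-y_1)$, of argument $\vartheta-\pi<-\gamma$. Just before a zero we would have $k_0\sim(y-y_1)(\Lambda/y^2+\omega^2/F)$, so that $\operatorname{Im}(k_0e^{-i\theta})>0$ because $\Lambda_1>0$. Both lie outside $\Sigma$.

*The solution $k_+$.* Apply (10) on the half-line from $iy$ in the direction $e^{5\pi i/6}$. By (12) we may take $\alpha=\pi/3$, so
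$$|\arg k_+|\le\pi/3,\qquad|k_+|\ge\omega/2.$$
If $\vartheta(y)<\pi/3$, then $\vartheta$ decreases beyond $y$, because $\operatorname{Re}F$ increases and $\operatorname{Im}F$ decreases. The vertical half-line then allows $\alpha=\vartheta(y)$. So $|\arg k_+|\le\vartheta<\theta$ for all $y$. Finally, $\arg k_+>-\gamma$ for $y>\sqrt3$, and (18) preserves this as $y$ decreases. The claim is proved.

**The integral.** Since $\arg(h/F^2)=-\pi/2-\Phi$, (15) shows that $\operatorname{Re}(hk/F^2)\le0$ for all $k\in\Sigma$. The sector is convex, so it contains both $\omega$ and $(k_+^{-1}+k_0^{-1})^{-1}$. For $y\ge2$ it is symmetric and also contains $\omega^2/(k_++k_0)$.

Only the last term in the bracket of (8), on $y\le2$, can therefore contribute positively. The opening of $\Sigma$ is less than $3\pi/4$, so $|k_++k_0|\ge|k_+|/\sqrt2\ge\omega/(2\sqrt2)$. Also $|h/F^2|\le by/(1+y^2)$. Hence
$$\Theta\le(2\sqrt2\log5-2\pi)\,b\omega<-b\omega.$$

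### C. Comparison with Schwarzschild

Conditions (11) persist when $a$ is lowered, so we may integrate $\Theta\le-b\omega$ from $0$ to $a$. By (5),
$$\frac1\Gamma-1\le\frac{\pi\Lambda^2|u(0)|^2e^{-\beta\omega}}{\omega(1-e^{-4\pi\omega})},$$
with equality at $a=0$. Restoring units gives our first result.

**Theorem 1.** *Let $r_s\le2M$ and $0<M_h\le\min(M,r_s)$. For electromagnetic waves with any $\ell\ge1$ and any $\omega>0$,*
$$\frac{1-\Gamma}{\Gamma}\le e^{-2M_h\omega}\,\frac{1-\Gamma_S}{\Gamma_S}.$$
*In particular, $\Gamma>\Gamma_S$.*

The largest parameters tabulated in [5] are $\rho_s=0.07$ and $r_s=0.8$, with $M=1$. They give $a\approx1.13$, $b=0.4$ and $\mu\approx0.45$, which satisfy (11).

## VI. Low-frequency grey-body factors for all spins

### A. Dependence on the density

We now allow any $a\ge0$, $b>0$ and $s=0,1,2$. At $\omega=0$, let $\phi_h$ be the solution of (3) that is regular at the horizon, with $\phi_h(r_h)=1$. Let $\phi_\infty\sim r^{s-\ell-1}$ be the decaying solution, and put $\mathcal W=r^{2-2s}f(\phi_h'\phi_\infty-\phi_h\phi_\infty')$.

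The potential decays exponentially at the horizon and equals $\ell(\ell+1)/r_*^2+O(r_*^{-3}\log r_*)$ at infinity. The Volterra equations for the two Jost solutions therefore have limits as $\omega\to0$. The ingoing solution tends to $(r/r_h)^{1-s}\phi_h$. The outgoing one, multiplied by $\omega^\ell$, tends to $(2\ell-1)!!\,r^{1-s}\phi_\infty$ up to a phase. Their Wronskian has modulus $2\omega\Gamma^{-1/2}$, so
$$C_{s\ell}\equiv\lim_{\omega\to0}\frac{\Gamma}{\omega^{2\ell+2}}=\frac{4r_h^{2-2s}}{[(2\ell-1)!!\,\mathcal W]^2}.\tag{19}$$
For $a=0$ and $\ell=s$, (19) gives the known values $4$, $4/9$ and $4/225$ [2]. The scalar monopole obeys the area law $C_{00}=4r_h^2$ [16] and always increases with $a$. Below we take $\Lambda>0$.

Define $U=h/(rf')$ and $c=U(r_h)=\partial_a\log r_h$. As $a$ varies, rescale $r$ so that the horizon stays fixed. The rescaling contributes $(2\ell+2)c$ to $\partial_a\log C_{s\ell}$. The remaining variation of $f$ is $-(U-c)rf'$.

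For two metrics with a common horizon, integrating the derivative of $r^{2-2s}(\hat f\hat\phi_h'\phi_\infty-f\hat\phi_h\phi_\infty')$ gives
$$\hat{\mathcal W}-\mathcal W=\int_{r_h}^\infty r^{2-2s}(\hat f-f)\,\hat\phi_h'\phi_\infty'\,dr.$$
Introduce $P=rf\phi_h'/\phi_h$ and $Q=-rf\phi_\infty'/\phi_\infty$, which are positive by (3). With $f$ as the integration variable,
$$\partial_a\log C_{s\ell}=2(\ell+1)c-2\int_0^1(U-c)K\,df,\qquad K=\frac{PQ}{(P+Q)f^2}.\tag{20}$$

We next show that
$$\frac{\Lambda}{2\ell+1}\le K<\frac{\ell+1}{2f^{3/2}},\qquad\lim_{\ell\to\infty}\frac K{\ell+1}=\frac1{2f^{3/2}}.\tag{21}$$
The Riccati equations are
$$rP'=\Lambda-P^2/f+(2s-1)P,\qquad-rQ'=\Lambda-Q^2/f-(2s-1)Q.$$
Since $0<rf'\le1-f$, the function $(\ell+s)f$ is a subsolution of the first, integrated outward from the horizon. Likewise $(\ell+1-s)f$ is a subsolution of the second, integrated inward from infinity. The boundary values agree, so $P\ge(\ell+s)f$ and $Q\ge(\ell+1-s)f$. This gives the lower bound.

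For the upper bound put $p=P/\sqrt f$ and $q=Q/\sqrt f$, and let a dot denote $r\sqrt f\,d/dr$. Then
$$\dot p=\Lambda-p^2+\chi p,\qquad-\dot q=\Lambda-q^2-\chi q,\qquad\chi=(2s-1)\sqrt f-\frac{rf'}{2\sqrt f}.$$
Let $m(x)=\frac12(x+\sqrt{x^2+4\Lambda})$, $\chi_1=\sup_{(r_h,r]}\chi$ and $\chi_2=\inf_{[r,\infty)}\chi$. Since $p(r_h)=0$ and $q(\infty)=m(-\chi(\infty))$, comparison with constants gives $p\le m(\chi_1)$ and $q\le m(-\chi_2)$. Hence
$$\frac1{Kf^{3/2}}=\frac1p+\frac1q\ge\frac{4\sqrt\Lambda-(\chi_1-\chi_2)}{2\Lambda}.$$
For $s=1,2$, $\chi$ increases, so $\chi_1=\chi_2$; also $\sqrt\Lambda<\ell+1$. For $s=0$, we have $\chi_1-\chi_2\le1$ and $4\sqrt\Lambda-1>4\ell$. The upper bound follows in both cases.

On a compact exterior interval $\chi$ is bounded. Comparison with constant-coefficient Riccati solutions starting from zero gives $p,q\ge(1-o(1))\sqrt\Lambda$ at interior points. This proves the limit in (21).

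### B. The critical scale radius

Regard $U=U_a(f)$ as a function of $f$. At $a=0$,
$$U_0(f)=\int_0^b\frac{dt}{1+t(1-f)},$$
which increases with $f$. Set $b=\sinh^2\xi$. Integrating first over $f$ and then substituting $t=\sinh^2x$ gives
$$\frac12\int_0^1\frac{U_0(f)-U_0(0)}{f^{3/2}}\,df=\int_0^\xi2x\tanh^2x\,dx=\xi^2-2\xi\tanh\xi+\log(1+b).$$
Since $U_0(0)=\log(1+b)$,
$$J(b)\equiv\frac12\int_0^1\Big[\frac{U_0(f)}{U_0(0)}-1\Big]\frac{df}{f^{3/2}}=1+\frac{\xi(\xi-2\tanh\xi)}{\log(1+b)}.\tag{22}$$
Thus $J\le1$ exactly when $b\le b_c=\sinh^2\xi_c\approx11.02$, where $\xi_c\approx1.915$ is the positive root of $\xi=2\tanh\xi$.

To reach arbitrary densities, we show that
$$\frac{U_a(f)}{U_a(0)}\le\frac{U_0(f)}{U_0(0)}\qquad(a\ge0,\ b\le b_c).\tag{23}$$
Use $h$ as the variable. Define $h_0\ge h$ by $e^{h_0}=e^h+\mu h=1+b(1-f)$, and note that $h_0\le\log(1+b_c)<5/2$. With $v=\mu e^{-h}$,
$$U_a=\frac{bh}{(e^h-1)(1+v)},\qquad U_0=\frac{bh_0}{e^{h_0}-1}.$$
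Differentiating,
$$\frac d{dh}\log\frac{U_a}{U_0}=n(h_0)\frac{1+v}{1+vh}-n(h)+\frac v{1+v},\qquad n(x)=\frac1{1-e^{-x}}-\frac1x.\tag{24}$$
The function $n$ is positive, increasing and concave, since $2n(x)-1$ is the Langevin function of $x/2$.

For $h\le1$, (24) is therefore nonnegative. For $h>1$ and $v>0$, multiply it by $(1+vh)/v$ and use $h_0-h=\log(1+vh)\ge vh/(1+vh)$. The result is
$$\frac{1+v}v\big[n(h_0)-n(h)\big]-(h-1)n(h)+\frac{1+vh}{1+v}\ \ge\ n'(\tfrac52)-\tfrac32n(\tfrac52)+1.$$
This is positive, because $n'(5/2)>0.06$ and $n(5/2)<0.69$. Since $h$ decreases as $f$ increases, (23) follows.

For $b\le b_c$, (20)–(23) give
$$\partial_a\log C_{s\ell}>2(\ell+1)c\,[1-J(b)]\ge0.$$
At $a=0$ and for any $b$, dominated convergence in (20) gives $\partial_a\log C_{s\ell}/(\ell+1)\to2c\,[1-J(b)]$ as $\ell\to\infty$. This limit is negative for $b>b_c$.

**Theorem 2.** *Let $r_c=2M\sinh^2\xi_c\approx22.04M$. If $r_s\le r_c$, then $C_{s\ell}$ strictly increases with $\rho_s$ on $[0,\infty)$, for every $s=0,1,2$ and $\ell\ge s$. If $r_s>r_c$, then $\partial C_{s\ell}/\partial\rho_s<0$ at $\rho_s=0$, for each spin and all sufficiently large $\ell$.*

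### C. Extended halos and fixed total mass

The formula for $U_a$ can be written as
$$\frac1U=\frac1b\int_0^1\big(e^{hx}+\mu e^{-hx}\big)dx.\tag{25}$$
This is convex in $h$. Hence $U\ge c$ throughout the exterior whenever $c\le b/(1+\mu)$, the value of $U$ at infinity.

Assume $b\ge2.5\times10^4$ and $a\log(1+b)\le1/20$, and put $L=h(r_h)$. Then
$$r_h\le\tfrac{20}{19},\qquad L>10,\qquad c\le r_hL\le\tfrac{20}{19}L.$$
Moreover $c(1+\mu)/b\le\frac{20}{19}(L/b+\frac1{20})<1$, so $U\ge c$. Since $dr/r=-dh/(1-e^{-h})$,
$$\int_0^1U\,df=\int_{r_h}^\infty h\,\frac{dr}r\ge\frac{L^2}2.$$
Every mode with $\Lambda>0$ has $\Lambda/(2\ell+1)\ge\frac4{15}(\ell+1)$. Equations (20) and (21) then give
$$\partial_a\log C_{s\ell}\le\tfrac2{15}(\ell+1)(19c-2L^2)\le-\tfrac4{15}(\ell+1)L(L-10)<0.$$
The same holds at every smaller $a$, so $C_{s\ell}$ lies below its Schwarzschild value.

For electromagnetic waves the order reverses at high frequency. On the ray $\arg r=3\pi/4$, these halos satisfy
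$$\sigma\operatorname{Re}f\ge\sigma+2^{-1/2}-\tfrac1{20}\max(\sigma,1)>0.$$
Thus (13) holds with $W$ replaced by $\sup_{\sigma'\ge\sigma}W=O(\sigma^{-3}+\sigma^{-2})$. By dominated convergence, $\log u(0)=\int(k_+-\omega)\,dA\to0$ as $\omega\to\infty$, both with and without the halo. Since $\beta>4\pi$, (5) gives $\Gamma>\Gamma_S$ for large $\omega$.

**Theorem 3.** *Let $r_s\ge5\times10^4M$ and $0<8\pi\rho_sr_s^2\log(1+r_s/2M)\le1/20$. Every scalar, electromagnetic and axial mode other than the scalar monopole has $\Gamma<\Gamma_S$ at sufficiently low frequency. Each electromagnetic mode has $\Gamma>\Gamma_S$ at sufficiently high frequency, so its grey-body curve crosses the Schwarzschild curve.*

These comparisons hold $M$ fixed, as in [5]. One can instead fix the total mass. If $M_h\le M$, (25) increases with $h$, so $U\ge c$ for every $r_s$. Equation (20) then gives
$$C_{s\ell}\le r_h^{2\ell+2}\,C_{s\ell}\big|_{a=0}<(1+\mu)^{2\ell+2}\,C_{s\ell}\big|_{a=0}.$$
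At low frequency, such a halo therefore transmits less in every mode than a Schwarzschild BH of the same ADM mass.

## VII. Discussion and Conclusions

We have compared the exact grey-body factors of the Dehnen-type (1,4,2) metric with those of Schwarzschild. For compact halos, the electromagnetic enhancement seen in the WKB curves of [5] holds at every frequency and multipole, with an explicit exponential gain. At low frequency it holds for all three spins and arbitrary density up to the sharp radius $r_c\approx22.04M$.

The trend cannot be extrapolated to galactic halos. These have $r_s$ many orders of magnitude above $M$, and $a$ of order the squared rotation speed, so they satisfy the hypotheses of Theorem 3. Equation (20) shows why the sign changes. The enlarged horizon contributes a gain proportional to $\log(r_s/M)$. Tunnelling through the extended halo contributes a loss that grows at least as $\log^2(r_s/M)$.

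Several questions remain open. The all-frequency comparison is proved only for electromagnetic waves under (11), and we have not proved monotonicity in $\rho_s$ at finite frequency. It would be interesting to know whether enhancement holds at all frequencies, for all three spins, throughout $r_s\le r_c$. Dirac and polar perturbations, and the Einstein-consistent halo metrics of [17], are natural next cases.

## References

[1] B. P. Abbott et al., Phys. Rev. Lett. **116**, 061102 (2016); K. Akiyama et al., Astrophys. J. Lett. **875**, L1 (2019).

[2] D. N. Page, Phys. Rev. D **13**, 198 (1976).

[3] W. Dehnen, Mon. Not. R. Astron. Soc. **265**, 250 (1993).

[4] U. Uktamov, S. Shaymatov and B. Ahmedov, arXiv:2505.20031.

[5] A. Pathrikar, *Signatures of a Schwarzschild-like Black Hole Immersed in Dark Matter Halo*, arXiv:2511.02355.

[6] R. A. Konoplya, Phys. Lett. B **823**, 136734 (2021).

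[7] A. Al-Badawi, F. Ahmed and İ. Sakallı, arXiv:2604.01255.

[8] G. Fu, J. Zhou, D. Zhang and J.-P. Wu, arXiv:2611.15256.

[9] R. Konoplya and A. Zhidenko, *Grey-body factors of black holes*, arXiv:2610.24356.

[10] M. Visser, Phys. Rev. A **59**, 427 (1999); P. Boonserm, T. Ngampitipan and M. Visser, arXiv:1305.1416.

[11] *Optimality of Visser-Boonserm greybody bounds*, arXiv:2612.47332.

[12] L. Motl and A. Neitzke, Adv. Theor. Math. Phys. **7**, 307 (2003); A. Neitzke, arXiv:hep-th/0304080.

[13] A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, arXiv:1304.3781.

[14] *Black hole reflection amplitudes via interior analytic continuation*, arXiv:2612.35647.

[15] E. Hille, *Ordinary Differential Equations in the Complex Domain* (Wiley, 1976).

[16] W. G. Unruh, Phys. Rev. D **14**, 3251 (1976); S. R. Das, G. Gibbons and S. D. Mathur, Phys. Rev. Lett. **78**, 417 (1997).

[17] S. V. Bolokhov, arXiv:2512.06930.

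[18] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 7.
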